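\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ee}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\sca}[2]{\langle #1,#2\rangle}

\title[Lamperti representation on arbitrary state spaces]
{Lamperti representation of branching and affine processes on arbitrary state spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which affine processes $Z$ on a closed subset of $\R^d$, and in particular which branching processes, are obtained from a random field by the time change $t\mapsto(t,\int_0^tZ_s\,ds)$. Nothing is assumed about the shape of the state space or about moments, and killing and explosion are allowed. The criterion bears only on the diffusion matrix. When it holds, the field can be taken to be an additive L\'evy field indexed by a cone, and the time change equation almost surely has exactly one solution, adapted or not. For a branching process in a cone containing no line, the total population is the first passage time of the field. The representation was known on $\Z_+^d$ and on $\R_+^m\times\R^n$. On positive semidefinite matrices of size at least two, it holds exactly for the processes with no diffusion part.
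\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Lamperti \cite{la}, a continuous state branching process issued from $x$ solves the equation $Z_t=x+X(\int_0^tZ_s\,ds)$, where $X$ is a L\'evy process with no negative jumps. See \cite{clu} for proofs and \cite{cpu1} for processes with immigration. Chaumont \cite{ch} obtained the multitype version on $\Z_+^d$. There $X$ is a sum of $d$ independent compound Poisson processes, each with its own clock, the equation has a unique solution, and the clocks end at the first passage time of $X$ at $-x$. For affine processes on $\R_+^m\times\R^n$, a weak representation by multiparameter time changes in the sense of Kurtz \cite{ku} is due to Kallsen \cite{ka}. Gabrielli and Teichmann \cite{gt} gave a pathwise construction, and Caballero, P\'erez Garmendia and Uribe Bravo \cite{cpu2} proved existence and uniqueness for all affine processes on that space. The latter is the most general result of this kind that we know. First passage times on $\R_+^d$ are studied in \cite{cm}.

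Branching and affine processes live on many other sets, such as positive semidefinite matrices \cite{br,cfmt}, other cones \cite{ckmt}, matrices of bounded rank \cite{ct} and compact sets \cite{kl}. In this paper the state space is any closed set $D\subset\R^d$. We prove that a representation
\begin{equation}\label{lamperti}
Z_t=x+X\Big(t,\int_0^tZ_s\,ds\Big)
\end{equation}
exists if and only if the diffusion matrix of $Z$ has the form $a(z)=\sum_k\ell_k(z)v_kv_k^\top$, where the $\ell_k$ are affine functions which are nonnegative on $D$. No L\'evy property is required of $X$ beforehand. When the condition holds we construct $X$ and prove that (\ref{lamperti}) has only one solution. The condition is automatic on $\Z_+^d$ and on $\R_+^m\times\R^n$, so that the representations of \cite{ch} and \cite{cpu2} are special cases.

The earlier proofs work with finitely many clocks, one for each type. In general there is a continuum of clocks, the field $X$ may jump across a dense family of hyperplanes, and its parameter set is not a lattice. We prove uniqueness by trapping all solutions between two approximation schemes whose means are arbitrarily close.

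The results are stated in Section \ref{main}. Section \ref{fields} deals with the field and with the equation from which large jumps have been removed. The theorems are proved in Section \ref{proofs}.

\section{Main results}\label{main}

Let $D$ be a closed subset of $\R^d$. Without loss of generality its affine hull is $\R^d$. We add a cemetery point $\partial$, with the conventions $|\partial|=\infty$, $\partial+y=\partial$ and $e^{\sca{\lambda}{\partial}}=0$. Let $\mathcal U$ be the set of $\lambda\in\mathbb C^d$ such that $e^{\sca{\lambda}{\cdot}}$ is bounded on $D$. Throughout, $(Z,\p_x)$ is an \emph{affine process} on $D$ in the sense of \cite{ct}. Thus it is a stochastically continuous Markov process such that
\[\E_x\,e^{\sca{\lambda}{Z_t}}=\Phi(t,\lambda)\,e^{\sca{\psi(t,\lambda)}{x}},\qquad x\in D,\ \lambda\in\mathcal U,\ t\ge0.\]
We call $Z$ a \emph{branching process} if moreover $D$ is stable under addition and contains $0$, and $0$ is absorbing. Then $\Phi=1$, which is the branching property.

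We use the following facts from \cite[Corollary 3.11 and Sections 5, 6]{ct}; see also \cite[Proposition 3.3, Theorem 3.10, Corollary 3.11]{kst}. The process has a c\`adl\`ag version, which lies in $D$ before its lifetime $\zeta$ and equals $\partial$ from $\zeta$ on. If $\zeta<\infty$, then either $Z_{\zeta-}\in D$ (killing) or $|Z_t|\to\infty$ as $t\uparrow\zeta$ (explosion). Fix a truncation level $r>0$. Up to each time $\tau_n=\inf\{t:|Z_t|\ge n\}$, $Z$ is a possibly killed semimartingale with drift $b(Z_t)$, diffusion matrix $a(Z_t)$ and jump kernel $\nu(Z_t,d\xi)$, where $b$, $a$ and $\nu$ are affine functions. We include the killing rate in $\nu$ as a mass at $\partial$. Finally, for $z\in D$ and $\lambda\in\mathcal U$, the derivative of $\E_z\,e^{\sca{\lambda}{Z_t-z}}$ at $t=0$ is
\begin{equation}\label{kappa}
\kappa(z,\lambda)=\sca{\lambda}{b(z)}+\tfrac12\sca{\lambda}{a(z)\lambda}
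+\int\big(e^{\sca{\lambda}{\xi}}-1-\sca{\lambda}{\xi}{\bf 1}_{\{|\xi|\le r\}}\big)\,\nu(z,d\xi).
\end{equation}

Put $V=\R\times\R^d$. A state $z$ is lifted to $\hat z=(1,z)\in V$, and an increment $\xi\in\R^d$ is identified with $(0,\xi)$. We regard $b,a,\nu,\kappa$ as linear functions on $V$, with $b(\hat z)=b(z)$ and so on. Let $K$ be the closed convex cone generated by $\{\hat z:z\in D\}$. We write $c\le\tilde c$ if $\tilde c-c\in K$, and the word increasing refers to this relation. The dual cone $K^*$ is the set of linear forms which are nonnegative on $K$, that is, of affine functions which are nonnegative on $D$. We fix a point ${\bf e}$ in the interior of $K$ and introduce the compact set $H=\{h\in K^*:h({\bf e})=1\}$. The time change in (\ref{lamperti}) is the increasing path
\[C_t=\int_0^{t\wedge\zeta}\hat Z_s\,ds\in K,\]
which is defined as long as $Z$ has not exploded.

\begin{definition}\label{drive}
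Let $X=(X(c),\,c\in K)$ be a jointly measurable random field with values in $\R^d\cup\{\partial\}$, which is continuous in probability $(\partial$ being isolated$)$ and satisfies $X(0)=0$. We say that $X$ \emph{drives} $Z$ if, for every $x\in D$, it can be coupled with a process $Z$ of law $\p_x$ so that the following holds for each $t\ge0$. Conditionally on $(Z_s,\,s\le t)$, and if $Z$ has not exploded by time $t$, the field $X(C_t+\cdot)$ is distributed as $Z_t-x+X'(\cdot)$, where $X'$ is an independent copy of $X$. We say that $Z$ \emph{has a Lamperti representation} if some field drives it.
\end{definition}

\noindent In other words, (\ref{lamperti}) holds and the part of the field which lies ahead of the clock is a fresh copy of the field. In Lamperti's theorem, the second requirement is the strong Markov property of the L\'evy process.

We say that $a$ is \emph{separable} if there are finitely many $\ell_k\in H$ and $v_k\in\R^d\setminus\{0\}$, possibly none, such that
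\begin{equation}\label{sep}
a(c)=\sum_k\ell_k(c)\,v_kv_k^\top,\qquad c\in K.
\end{equation}
The jumps always admit a decomposition of this kind: there is a measure $\Lambda$ such that
\begin{equation}\label{Lambda}
\nu(c,d\xi)=\int_{h\in H}h(c)\,\Lambda(dh,d\xi),\qquad c\in K.
\end{equation}
Indeed $\nu(c,\cdot)$ is dominated by a multiple of $\nu({\bf e},\cdot)$, so its density can be written $h_\xi(c)$ with $h_\xi\in H$, and we may take $\Lambda(dh,d\xi)=\delta_{h_\xi}(dh)\nu({\bf e},d\xi)$.

Given any decompositions (\ref{sep}) and (\ref{Lambda}), let $W_k$ be independent standard Brownian motions. Let $N(ds,dh,d\xi)$, $s>0$, be an independent Poisson measure with intensity $ds\,\Lambda(dh,d\xi)$, and let $\tilde N$ be the compensated measure. We call $(W,N)$ the \emph{noise}, and we call
\begin{equation}\label{field}
X(c)=b(c)+\sum_kv_kW_k(\ell_k(c))+\int_{s\le h(c),\,|\xi|\le r}\xi\,d\tilde N+\int_{s\le h(c),\,|\xi|>r}\xi\,dN,\qquad c\in K,
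\end{equation}
an \emph{additive L\'evy field} associated with $Z$. We always use the version constructed in Lemma \ref{paths}. Fields built from hyperplanes in this way go back to Chentsov, see Mori \cite{mo}.

\begin{thm}\label{criterion}
An affine process $Z$ on a closed subset of $\R^d$ has a Lamperti representation if and only if $a$ is separable. In this case it is driven by each of the fields $(\ref{field})$.

Moreover, any field $X$ which drives $Z$ is a L\'evy field with exponent $\kappa$: for $c\in K$, $X(c+\cdot)$ is distributed as $\chi_c+X(\cdot)$, where $\chi_c$ is independent of $X$ and $\E\,e^{\ii\sca{\lambda}{\chi_c}}=e^{\kappa(c,\ii\lambda)}$, $\lambda\in\R^d$.
\end{thm}

\noindent L\'evy processes indexed by a cone were studied by Pedersen and Sato \cite{ps}. They proved that every purely non Gaussian exponent is realised by such a process in law. They also proved that there is no Brownian motion indexed by positive semidefinite matrices of size at least two whose covariance is the parameter itself. This example is the prototype of the obstruction in Theorem \ref{criterion}.

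Conversely, the field determines the process, path by path.

\begin{thm}\label{unique}
Assume that $a$ is separable, let $X$ be any of the fields $(\ref{field})$ and let $x\in D$. There is a measurable functional $Z$ of the noise which has law $\p_x$ and satisfies $(\ref{lamperti})$ for all $t<\zeta$. Almost surely, the following holds. If $T>0$ and $z$ is any locally integrable function from $[0,T)$ to the closed convex hull of $D$ such that
\[z_t=x+X\Big(t,\int_0^tz_s\,ds\Big),\qquad 0\le t<T,\]
then $T\le\zeta$ and $z=Z$ on $[0,T)$.
\end{thm}

Now let $Z$ be a branching process and let $K_0$ be the closed convex cone generated by $D$. Then $K=\R_+\times K_0$. Since $b,a,\nu$ vanish at $(1,0)$, the field (\ref{field}) does not depend on its first argument, and we regard it as a field on $K_0$. Set $T_x=\int_0^\infty Z_t\,dt$ if $\zeta=\infty$ and this integral converges, and $T_x=\infty$ otherwise.

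\begin{thm}\label{passage}
In the setting of Theorem $\ref{unique}$, assume that $Z$ is a branching process and that $K_0$ contains no line. Almost surely, the equation $x+X(c)=0$ has a solution $c\in K_0$ if and only if $T_x$ is finite. In that case $T_x$ is a solution, and every solution belongs to $T_x+K_0$.
\end{thm}

If $D=\Z_+^d$ or $D=\R_+^m\times\R^n$, then $a$ is separable and $\Lambda$ can be chosen so that the only clocks are time and the nonnegative coordinates. The field is then a sum of independent L\'evy processes, plus a linear term in the coordinates of $\R^n$. We recover the time change equation of \cite{ch}, with its uniqueness and its terminal time, and Theorem 1 of \cite{cpu2}. We do not extend the explicit formulas for the law of $T_x$ given in \cite{ch,cm}.

The criterion has a geometric form when the closed convex hull of $D$, or equivalently $K$, contains no line. Splitting off half lines as long as possible, we can write
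\begin{equation}\label{split}
K=\R_+e_1\oplus\dots\oplus\R_+e_p\oplus Q,\qquad c=\sum_{i=1}^pc^ie_i+\pi c,
\end{equation}
where the cone $Q$, possibly $\{0\}$, has no half line as a direct summand, and $\pi$ is the projection on its span.

\begin{corollary}\label{geom}
If $K$ contains no line, then $Z$ has a Lamperti representation if and only if $a(c)=\sum_{i\le p}\sigma_i^2c^ie_ie_i^\top$ for some constants $\sigma_i$. In particular, if $D$ is the set of positive semidefinite $n\times n$ matrices of rank at most $k$, where $n\ge2$ and $1\le k\le n$, then $Z$ has a Lamperti representation if and only if $a=0$.
\end{corollary}

\noindent So every pure jump affine process on these sets is represented, and no Wishart process is. Separability may also fail when $K$ is polyhedral. Take $D=\{-1,1\}^2\times\R^2$ and $0\le\alpha\le1/\sqrt2$. Let the first two coordinates $z_1,z_2$ be constant and let the last two form a Brownian motion with covariance
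$\left(\begin{smallmatrix}1+\alpha z_1&\alpha z_2\\ \alpha z_2&1-\alpha z_1\end{smallmatrix}\right)$.
Separability means that this matrix equals $\sum_{i,\pm}(1\pm z_i)A_i^\pm$ with $A_i^\pm$ positive semidefinite. Then $A_i^+-A_i^-$ has eigenvalues $\pm\alpha$, and taking traces gives $4\alpha\le2$. Taking positive and negative parts shows that $\alpha\le1/2$ is also sufficient.

\section{Additive L\'evy fields on cones}\label{fields}

In this section $a$ is separable and the decompositions (\ref{sep}) and (\ref{Lambda}) are fixed. The letter $A$ denotes finite constants which may change from line to line.

\subsection{Jumps and boundary conditions}
The closed subgroup $\Gamma$ of $\R^d$ generated by $D-D$ is the direct sum of a linear subspace $\Gamma_0$ and a discrete group. Changing $r$ changes $b$, but neither $\kappa$ nor $X$. So we may and do take $r$ so small that every element of $\Gamma$ of norm at most $r$ lies in $\Gamma_0$. Jumps and atoms with $|\xi|>r$, including $\xi=\partial$, are called \emph{large}. The counting argument in the next proof is the one behind the jump counters of Kr\"uhner and Larsson \cite{kl}.

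\begin{lemma}\label{jumps}
For $\Lambda$-almost every $(h,\xi)$ with $\xi\ne\partial$:
\begin{itemize}
\item[$(i)$] if $|\xi|\le r$, then $\xi\in K$;
\item[$(ii)$] for all $c\in K$ and $u\in K^*$ such that $u(c)=0<h(c)$, we have $u(\xi)\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $f\ge0$ be continuous with compact support in $\R^d\setminus D$. Under $\p_z$, the function $t\mapsto\int f(Z_t+\xi)\nu(Z_t,d\xi)$ is right continuous and vanishes almost everywhere, hence at $t=0$. So $\nu(z,\cdot)$ is carried by $(D-z)\cup\{\partial\}$. Apply this to a countable dense set of points $z$. As $D$ is closed, we find that for almost every $(h,\xi)$ with $\xi\neq\partial$,
\[z\in D,\ h(\hat z)>0\quad\Longrightarrow\quad z+\xi\in D.\]
At least one such $z$ exists, so $\xi\in\Gamma$. If $h(\xi)\ge0$, then $z+n\xi\in D$ for all $n$. Hence $\xi\in K$, and both claims hold.

Suppose that $h(\xi)<0$. Start from any $z\in D$ and add $\xi$ as long as $h$ is positive. We stay in $D$, so we must stop at a zero of $h$. Thus $n=h(\hat z)/|h(\xi)|$ is an integer and $z+n\xi\in D$. The first fact gives $h(\Gamma)\subset h(\xi)\Z$, so $h$ vanishes on $\Gamma_0$ and $|\xi|>r$. The second gives, by linearity, $c+h(c)\xi/|h(\xi)|\in K$ for all $c\in K$. Applying $u$ yields $(ii)$.
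\end{proof}

Next we extend to any $D$ the boundary conditions known for cones \cite{ckmt}.

\begin{lemma}\label{boundary}
If $c\in K$, $u\in K^*$ and $u(c)=0$, then $\ell_k(c)u(v_k)=0$ for all $k$, and
\[0\le\int_{|\xi|\le r}h(c)u(\xi)\,\Lambda(dh,d\xi)\le u(b(c)).\]
\end{lemma}

\begin{proof}
Let $\alpha>0$ and define $\lambda\in\mathcal U$ by $\sca{\lambda}{\xi}=-\alpha u(\xi)$. For small $t$, the function $z\mapsto-\log\E_z[e^{-\alpha u(\hat Z_t)};t<\zeta]$ is affine and nonnegative on $D$, so it defines a form $u_t\in K^*$, with $u_0=\alpha u$. By linearity, the derivative of $u_t(c)$ at $t=0$ is $-\kappa(c,\lambda)$. Since $u_t(c)\ge0=u_0(c)$, we get $\kappa(c,\lambda)\le0$. By (\ref{kappa}),
\[\frac{\alpha^2}2\sum_k\ell_k(c)u(v_k)^2+\int_{|\xi|\le r}\big(e^{-\alpha u(\xi)}-1+\alpha u(\xi)\big)\nu(c,d\xi)\le\alpha u(b(c))+\nu(c,\{|\xi|>r\}).\]
In the integral $u(\xi)\ge0$, by Lemma \ref{jumps}. Divide by $\alpha$ and let $\alpha\to\infty$.
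\end{proof}

\subsection{Paths of the field}
For $0<\ee<r$, let $Y_\ee$ be defined as in (\ref{field}), keeping only the atoms with $\ee<|\xi|\le r$ and their compensator.

\begin{lemma}\label{paths}
Along some deterministic sequence $\ee\downarrow0$, the fields $Y_\ee$ converge almost surely, uniformly on bounded subsets of $K$. The limit $Y$ satisfies $\E Y(c)=b(c)$ and
\begin{equation}\label{max}
\E\sup_{|c|<R}|Y(c)-b(c)|^2\le AR.
\end{equation}
Define $X$ as the sum of $Y$ and the last term of $(\ref{field})$. Almost surely:
\begin{itemize}
\item[$(i)$] $Y$ is locally bounded and is c\`adl\`ag along every continuous increasing path, and $Y(c_n)\to Y(c)$ whenever $c_n\to c$ with $c_n\ge c$.
\item[$(ii)$] For all $R,\alpha>0$ there is $\eta>0$ such that $u(Y(\tilde c)-Y(c))\ge-\alpha$ whenever $0\le c\le\tilde c$, $|c|,|\tilde c|\le R$, $u\in H$ and $u(\tilde c-c)\le\eta$.
\item[$(iii)$] If $0\le c\le\tilde c$, $u\in K^*$ and $u(\tilde c-c)=0$, then $u(Y(c))\le u(Y(\tilde c))$. The same holds for $X$ if $X(\tilde c)\ne\partial$.
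\end{itemize}
\end{lemma}

\begin{proof}
Let $J(c)=\int_{s\le h(c),\,\ee'<|\xi|\le\ee}\xi\,d\tilde N$, where $0<\ee'<\ee\le r$, and let $J'$ be an independent copy of $J$. By Jensen's inequality, $\E\sup|J|^2\le\E\sup|J-J'|^2$, the suprema being over $|c|<R$. On this set, $J(c)-J'(c)=\sum_j\pm\,\xi_j{\bf 1}_{\{s_j\le h_j(c)\}}$. The sum is over the finitely many atoms of both copies with $s_j\le AR$, and given the atoms the signs are independent and symmetric. The sets $\{(s,h):s\le h(c)\}$ are half spaces of $\R^{d+2}$, so they form a Vapnik--Chervonenkis class. By the entropy bound for such classes \cite[Theorem 2.6.4 and Corollary 2.2.5]{vw}, the conditional second moment of the supremum is at most $A\sum_j|\xi_j|^2$, where $A$ depends only on $d$. Hence
\[\E\sup_{|c|<R}|J(c)|^2\le AR\int_{|\xi|\le\ee}|\xi|^2\,\nu({\bf e},d\xi).\]
This gives the convergence and, with Doob's inequality for the $W_k$, the bound (\ref{max}).

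Each $Y_\ee$ is the sum of the continuous field
\[b(c)-\int_{\ee<|\xi|\le r}h(c)\,\xi\,\Lambda(dh,d\xi)+\sum_kv_kW_k(\ell_k(c))\]
and of a locally finite sum of terms $\xi{\bf 1}_{\{s\le h(c)\}}$ with $\xi\in K$. The continuous field satisfies $(iii)$ by Lemma \ref{boundary}, hence $(ii)$ by compactness. The sum is increasing. So $Y_\ee$ satisfies $(i)$--$(iii)$, and these properties pass to locally uniform limits. Finally, a large atom with $h(c)<s\le h(\tilde c)$ has $h(\tilde c-c)>0$, so the claim about $X$ follows from Lemma \ref{jumps}$(ii)$.
\end{proof}

Write $\theta_cY=Y(c+\cdot)-Y(c)$ and $\mathcal G_c=\sigma(Y(\tilde c):0\le\tilde c\le c)$. It is clear from (\ref{field}) that for each $c\in K$,
\begin{equation}\label{shift}
\theta_cY\ \mbox{ is distributed as $Y$ and is independent of $\mathcal G_c$.}
\end{equation}

Let $L=K\cap(-K)$. This is the set on which all forms of $K^*$ vanish. So $Y(c)-b(c)$ depends only on the class of $c$ modulo $L$, and Lemma \ref{boundary}, applied to $\pm c\in L$, gives $b(L)\subset L$. Therefore $Y$ induces a field of the same form on the cone $K/L$, with values in $V/L$. This cone contains no line. Lemma \ref{jumps}$(i)$, Lemma \ref{boundary} and the above properties of $Y$ remain true for the induced field, and we use nothing else in the rest of the section. Until Proposition \ref{small} we assume that $K$ contains no line, and we use the notation (\ref{split}).

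\subsection{The component in $Q$}
We identify $u\in Q^*$ with $u\circ\pi\in K^*$. Recall from \cite{sv} that a linear map $B$ of the span of $Q$ satisfies $e^{tB}Q\subset Q$ for all $t\ge0$ if and only if it is \emph{cross-positive}, that is, $u(Bc)\ge0$ whenever $c\in Q$, $u\in Q^*$ and $u(c)=0$. The next lemma shows that $\pi Y$ has finite variation along increasing paths. For the jumps of processes on matrix cones and on irreducible symmetric cones, finite variation is proved in \cite{ma,ckmt}.

\begin{lemma}\label{fv}
We have $\pi v_k=0$ for all $k$. Moreover there is a cross-positive map $B$ such that, almost surely, the field $G(c)=\pi Y(c)-B\pi c$ is increasing.
\end{lemma}

\begin{proof}
If $\ell_k(e_i)>0$ for some $i$, then Lemma \ref{boundary} with $c=e_i$ gives $u(v_k)=0$ for all $u\in Q^*$, so $\pi v_k=0$. Otherwise $\ell_k$ is not identically zero on $Q$. Suppose that $v=\pi v_k\ne0$, and set $Pc=\ell_k(c)v$ on the span of $Q$. By Lemma \ref{boundary} both $P$ and $-P$ are cross-positive, so $e^{tP}Q\subset Q$ for all real $t$. If $\ell_k(v)=0$, then $e^{tP}c=c+t\ell_k(c)v$, and $Q$ contains a line. If $\ell_k(v)\neq0$, then $\Pi=P/\ell_k(v)$ is a projection of rank one and $e^{t\Pi}=I-\Pi+e^t\Pi$. Letting $t\to\pm\infty$ shows that $\Pi$ and $I-\Pi$ preserve $Q$, so the half line $\Pi Q$ is a direct summand of $Q$. Both cases are excluded, whence $\pi v_k=0$.

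Next we claim that for all $h\in H$ and $q\in Q\setminus\{0\}$ there are $c\in K$ and $u\in Q^*$ such that $u(c)=0$ and $h(c)u(q)>0$. If $h(e_i)>0$ for some $i$, take $c=e_i$. Otherwise $h$ is not identically zero on $Q$. If the claim failed, every exposed ray of $Q$ on which $h$ is positive would contain $q$. Since $Q$ is the closed convex hull of its exposed rays \cite[Corollary 18.7.1]{ro}, we would get $h(q)>0$ and $Q=\R_+q\oplus(Q\cap\ker h)$, which is excluded.

By compactness, there are finitely many pairs $(c_j,u_j)\in K\times Q^*$ with $u_j(c_j)=0$ such that $|q|\le\sum_jh(c_j)u_j(q)$ for all $h\in H$ and $q\in Q$. Lemma \ref{boundary} then gives $\int_{|\xi|\le r}|\pi\xi|\,d\Lambda<\infty$. Hence
\[\pi Y(c)=B_0c+\int_{s\le h(c),\,|\xi|\le r}\pi\xi\,dN,\qquad B_0c=\pi b(c)-\int_{|\xi|\le r}h(c)\,\pi\xi\,d\Lambda,\]
and the first integral is increasing in $c$. By Lemma \ref{boundary}, $u(B_0c)\ge0$ whenever $c\in K$, $u\in Q^*$ and $u(c)=0$. So $B_0e_i\in Q$ for all $i$, and the restriction $B$ of $B_0$ to the span of $Q$ is cross-positive. The lemma follows.
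\end{proof}

\subsection{The equation without large jumps}\label{scheme}
Given $y\in K$, we consider the equation
\begin{equation}\label{ode}
\dot c_t=y+Y(c_t)\quad\mbox{for almost every $t$.}
\end{equation}
A \emph{solution} on $[0,T]$ is an increasing, absolutely continuous path with $c_0=0$ which satisfies (\ref{ode}). A \emph{subsolution} is defined in the same way, with $\le$ in place of equality in (\ref{ode}).

We first define a path $\gamma=\gamma(y,Y)$ in which the summands of (\ref{split}) do not interact. Set
\[\pi\gamma_t=\int_0^te^{sB}\pi y\,ds.\]
For $i\le p$, the process $S^i_s=y^i+Y(se_i)^i$ is a L\'evy process whose jumps are positive and bounded, with mean $y^i+\beta_is$, where $\beta_i=b(e_i)^i$. Let $\rho_i=\inf\{s\ge0:S^i_s=0\}$ and set
\[\gamma^i_t=\rho_i\wedge\inf\Big\{s:\int_0^{s\wedge\rho_i}\frac{dv}{S^i_v}>t\Big\}.\]
By the one dimensional theorem \cite{la,clu}, $\gamma^i_t=\int_0^tS^i(\gamma^i_s)\,ds$ and $S^i(\gamma^i_t)$ is a continuous state branching process. Its jumps are bounded, so $\gamma^i_t$ has moments of all orders, and $\E S^i(\gamma^i_t)=y^ie^{\beta_it}$. Thus
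\[\E\gamma_t=\int_0^te^{s\Delta}y\,ds,\]
where $\Delta e_i=\beta_ie_i$ and $\Delta=B$ on the span of $Q$.

\begin{lemma}\label{step}
\begin{itemize}
\item[$(i)$] Almost surely, the right derivative of $\gamma$ satisfies $0\le\dot\gamma_t\le y+Y(\gamma_t)$ for all $t$.
\item[$(ii)$] Almost surely, $\gamma\le c$ for every increasing, absolutely continuous path $c$ which satisfies $(\ref{ode})$, whatever its starting point in $K$.
\item[$(iii)$] For each $t$, the field $\theta_{\gamma_t}Y$ is distributed as $Y$ and is independent of $(\gamma_t,Y(\gamma_t))$. Moreover $\E Y(\gamma_t)=b(\E\gamma_t)$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{paths}$(iii)$ and Lemma \ref{fv}, for all $c\in K$,
\[y^i+Y(c)^i\ge S^i(c^i),\qquad\pi y+\pi Y(c)\ge\pi y+B\pi c.\]
Since $\dot\gamma^i=S^i(\gamma^i)\ge0$ and $\pi\dot\gamma_t=\pi y+B\pi\gamma_t=e^{tB}\pi y\in Q$, this proves $(i)$.

Let $c$ be as in $(ii)$, so that $\dot c^i\ge S^i(c^i)$. If $c^i_t<\rho_i$, a change of variables gives $\int_0^{c^i_t}dv/S^i_v\ge t$, so $c^i_t\ge\gamma^i_t$. This inequality is trivial if $c^i_t\ge\rho_i$. Moreover $q=\pi(c-\gamma)$ satisfies $q_0\in Q$ and $\dot q-Bq\in Q$, so $q_t\in Q$ by variation of constants.

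For $(iii)$, let $T_n$ be obtained from $\gamma_t$ by replacing each $\gamma^i_t$ with $2^{-n}(\lfloor2^n\gamma^i_t\rfloor+1)$. As $\pi\gamma_t$ is deterministic, $T_n$ takes countably many values, and $\{T_n=c\}\in\mathcal G_c$. By (\ref{shift}), the first claim holds for $T_n$. Since $T_n$ decreases to $\gamma_t$, it holds for $\gamma_t$ by Lemma \ref{paths}$(i)$. Put $\bar Y=Y-b$. From (\ref{max}), the moments of $\gamma_t$ and the Cauchy--Schwarz inequality, $\sup_n|\bar Y(T_n)|$ is integrable. By (\ref{shift}) again,
\[\E[\bar Y(T_n);T_n\le j{\bf e}]=\E[\bar Y(j{\bf e});T_n\le j{\bf e}]=-\E[\bar Y(j{\bf e});T_n\not\le j{\bf e}].\]
The last term is bounded by $A\sqrt{j\,\p(|T_n|>j/A)}$, which tends to $0$ as $j\to\infty$. So $\E\bar Y(T_n)=0$, and $\E\bar Y(\gamma_t)=0$ by dominated convergence.
\end{proof}

We now iterate this step with span $\delta=2^{-n}$. Set $C^n_0=0$ and, writing $o=C^n_{k\delta}$,
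\begin{equation}\label{iter}
C^n_{k\delta+t}=o+\gamma_t\big(y+Y(o),\theta_oY\big),\qquad0\le t\le\delta.
\end{equation}
By Lemma \ref{step} and induction on $k$, the vector $y+Y(o)$ lies in $K$, and $\theta_oY$ is distributed as $Y$ and is independent of $(o,Y(o))$. The same induction shows that almost surely,
\begin{equation}\label{below}
\mbox{$C^n$ is a subsolution and lies below every solution.}
\end{equation}
It also shows that $m^n_t=\E C^n_t$ satisfies
\[\E[y+Y(C^n_t)]=y+b(m^n_t),\qquad m^n_{k\delta+t}=m^n_{k\delta}+\int_0^te^{s\Delta}\big(y+b(m^n_{k\delta})\big)\,ds\quad(0\le t\le\delta).\]
Here the conditional expectations can be integrated because all the variables lie in $K$. By Gronwall's lemma, $\dot m^n=y+b(m^n)+O(\delta)$ on bounded intervals, and $m^n$ converges to the solution $m(y)$ of $\dot m=y+b(m)$, $m_0=0$.

Fix a linear form $w$ such that $w(c)\ge|c|$ on $K$. Since $y+Y(C^n_t)-\dot C^n_t\in K$, we get
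\[\E\int_0^T|y+Y(C^n_t)-\dot C^n_t|\,dt\le\int_0^Tw\big(y+b(m^n_t)-\dot m^n_t\big)\,dt=O(2^{-n}).\]
Therefore, almost surely, for all $T$,
\begin{equation}\label{defect}
\int_0^T|y+Y(C^n_t)-\dot C^n_t|\,dt\longrightarrow0.
\end{equation}

For an upper bound, let $C^{n,\ee}$ be the scheme (\ref{iter}) with $y+\ee{\bf e}$ in place of $y$. The following is a strict comparison argument of Kamke's type; compare Lemma 1 of \cite{cpu2}.

\begin{lemma}\label{above}
Let $\ee,T>0$. Almost surely, every subsolution $c$ of $(\ref{ode})$ on $[0,T]$ satisfies $w(c_T)\le U_\ee:=\liminf_nw(C^{n,\ee}_T)$.
\end{lemma}

\begin{proof}
We may assume that $U_\ee<\infty$ and pass to a subsequence which realises the lower limit. The paths $C^{n,\ee}$ are increasing, hence uniformly bounded on $[0,T]$. As $0\le\dot C^{n,\ee}\le y+\ee{\bf e}+Y(C^{n,\ee})$, they are uniformly Lipschitz. Along a further subsequence they converge uniformly to a path $f$. Put $g=f-c$. By (\ref{defect}), for $0\le s<t\le T$,
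\begin{equation}\label{gap}
g_t-g_s\ge\ee(t-s){\bf e}+\lim_n\int_s^t\big(Y(C^{n,\ee}_v)-Y(c_v)\big)\,dv.
\end{equation}
Since $Y$ tends to $0$ at the origin, $g_t$ is in the interior of $K$ for small $t>0$. Suppose that $g$ reaches the boundary of $K$, for the first time at $t\in(0,T]$, and take $u\in H$ with $u(g_t)=0$. Let $\eta$ be given by Lemma \ref{paths}$(ii)$ for $\alpha=\ee/2$ and a radius $R$ which bounds all our paths. Choose $s\in(0,t)$ such that $u(g)<\eta$ on $[s,t]$. For each $v\in(s,t)$ and all large $n$, we have $c_v\le C^{n,\ee}_v$ and $u(C^{n,\ee}_v-c_v)\le\eta$. The integrand in (\ref{gap}) is bounded, so Fatou's lemma gives
\[0\ge-u(g_s)\ge\ee(t-s)/2,\]
a contradiction. Hence $c_T\le f_T$, and $w(f_T)=U_\ee$.
\end{proof}

In the next statement $K$ may contain lines.

\begin{proposition}\label{small}
Let $y\in K$. Almost surely, for every $T>0$, equation $(\ref{ode})$ has at most one solution $c$ on $[0,T]$. If $K$ contains no line, then moreover $c_t$ belongs to the closure of $\{C^n_t:n\ge1\}$ for each rational $t\le T$.
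\end{proposition}

\begin{proof}
Assume first that $K$ contains no line. By continuity it is enough to consider the value of the solutions at a fixed rational time $T$. By (\ref{below}) and Lemma \ref{above}, the variable $R_{n,\ee}=U_\ee-w(C^n_T)$ is nonnegative, and every solution on $[0,T]$ satisfies
\[|c_T-C^n_T|\le w(c_T-C^n_T)\le R_{n,\ee}.\]
By Fatou's lemma, $\E R_{n,\ee}\le w(m_T(y+\ee{\bf e}))-w(m^n_T)$, which tends to $0$ as $n\to\infty$ and $\ee\to0$. So $\inf_{n,j}R_{n,1/j}=0$ almost surely, and both claims follow.

In general, the first case shows that two solutions agree modulo $L$. Their difference $g$ then satisfies $\dot g=b(g)$ and $g_0=0$, so it vanishes.
\end{proof}

\noindent Apart from path properties of $Y$ which are inherited by all its shifts, this proof only involves events which are jointly measurable in $(y,Y)$. So the proposition also holds when $y$ is random and independent of $Y$.

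\section{The time change}\label{proofs}

\subsection{From the process to the field}
We construct the noise from $Z$ by recording which clock is responsible for each increment, as is done in \cite{ch} with the type of the parent. The verification is the usual one for Knight's theorem. By the \emph{noise shifted by} $c\in K$, we mean the processes $W_k(\ell_k(c)+\cdot)-W_k(\ell_k(c))$ together with the points $(s-h(c),h,\xi)$, where $(s,h,\xi)$ runs over the atoms of $N$ with $s>h(c)$.

\begin{proposition}\label{weak}
Assume that $a$ is separable, fix $(\ref{sep})$ and $(\ref{Lambda})$, and let $x\in D$. The noise can be coupled with a process $Z$ of law $\p_x$ so that:
\begin{itemize}
\item[$(i)$] $Z_t=x+X(C_t)$ at all times $t$ before explosion. The atoms with $s\le h(C_t)$ correspond exactly to the jumps of $Z$ in $[0,t]$, killing included.
\item[$(ii)$] Let $\sigma$ be a stopping time of $Z$. Conditionally on $(Z_t,\,t\le\sigma)$, if $\sigma<\infty$ and $Z$ has not exploded by time $\sigma$, the noise shifted by $C_\sigma$ is distributed as the noise.
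\end{itemize}
\end{proposition}

\begin{proof}
We start from $Z$ and enlarge the filtered space. Write $\Lambda(dh,d\xi)=\nu({\bf e},d\xi)\Lambda_\xi(dh)$. Using independent uniform variables, give each jump $(t,\xi)$ of $Z$ a mark $h$ whose law is proportional to $h(\hat Z_{t-})\Lambda_\xi(dh)$. By (\ref{Lambda}), the marked jumps form a point measure $\mu(dt,dh,d\xi)$ with compensator ${\bf 1}_{\{t<\zeta\}}h(\hat Z_t)\,dt\,\Lambda(dh,d\xi)$. Each of its atoms satisfies $h(\hat Z_{t-})>0$, so
\begin{equation}\label{strict}
h(C_v)<h(C_t)\quad\mbox{for all }v<t.
\end{equation}
By (\ref{sep}) and the representation of continuous martingales as Brownian integrals \cite[Section II.7]{iw}, the continuous martingale part of $Z$ can be written as $\sum_kv_kM^k$, where the $M^k$ are orthogonal continuous local martingales on $[0,\zeta)$ with brackets $\ell_k(C_t)$.

For $h\in H$ put $\bar h=\lim_{t\uparrow\zeta}h(C_t)\in[0,\infty]$, and let $(W',N')$ be an independent copy of the noise. Define $W_k$ up to time $\bar\ell_k$ by $W_k(\ell_k(C_t))=M^k_t$. If $\bar\ell_k<\infty$, then $M^k$ converges and we continue $W_k$ with the increments of $W'_k$. Let $N$ consist of the points $(h(C_t),h,\xi)$, where $(t,h,\xi)$ is an atom of $\mu$, and of the points $(\bar h+s,h,\xi)$, where $(s,h,\xi)$ is an atom of $N'$ with $\bar h<\infty$. The second claim of $(i)$ follows from (\ref{strict}).

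We now prove $(ii)$. The case $\sigma=0$ will show that $(W,N)$ has the required law. If $Z$ has been killed by time $\sigma$, then the shifted noise is $(W',N')$. So we work on $\{\sigma<\zeta\}$, and write $C^\sigma_t=C_t-C_\sigma$. Let $f_k$ be step functions with compact support, and let $g(s,h,\xi)\ge0$ be bounded and vanish outside a set of finite intensity. For $t\ge\sigma$ set
\begin{align*}
I_t&=\frac12\sum_k\int_0^{\ell_k(C^\sigma_t)}f_k(s)^2\,ds+\int\Lambda(dh,d\xi)\int_0^{h(C^\sigma_t)}\big(1-e^{-g(s,h,\xi)}\big)\,ds,\\
\mathcal E_t&=\exp\Big(\ii\sum_k\int_\sigma^tf_k(\ell_k(C^\sigma_v))\,dM^k_v-\int_{\sigma<v\le t}g(h(C^\sigma_v),h,\xi)\,\mu(dv,dh,d\xi)+I_t\Big).
\end{align*}
Let $I<\infty$ be the constant obtained from $I_t$ by making the upper limits infinite. By It\^o's formula, $\mathcal E$ is a local martingale up to each $\tau_n$, and it is bounded by $e^I$. So $\bar{\mathcal E}=\lim_n\mathcal E_{\tau_n\wedge n}$ has conditional mean $1$ given the past at time $\sigma$. Let $(W^\sigma,N^\sigma)$ be the shifted noise. The average of
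\[\exp\Big(\ii\sum_k\int f_k\,dW_k^\sigma-\int g\,dN^\sigma\Big)\]
over $(W',N')$ is $e^{-I}\bar{\mathcal E}$. Its conditional mean is therefore $e^{-I}$, which proves $(ii)$.

Finally, let $X_\ee$ be the sum of $Y_\ee$ and the last term of (\ref{field}). For $t<\zeta$,
\[X_\ee(C_t)=\int_0^tb(Z_v)\,dv+\sum_kv_kM^k_t+\sum_{v\le t}\Delta Z_v{\bf 1}_{\{|\Delta Z_v|>\ee\}}-\int_0^t\int_{\ee<|\xi|\le r}\xi\,\nu(Z_v,d\xi)\,dv,\]
where $\Delta Z_v=Z_v-Z_{v-}$. By the canonical decomposition of $Z$, the right side converges to $Z_t-x$ in probability, locally uniformly on $[0,\zeta)$. The left side converges to $X(C_t)$ by Lemma \ref{paths}. If $Z$ is killed, then $X(C_\zeta)=\partial$ by construction.
\end{proof}

\subsection{Proof of Theorem \ref{unique}}
We first work with the coupling of Proposition \ref{weak}. Let $\sigma_0=0$ and let $\sigma_1,\sigma_2,\dots$ be the successive times of the large jumps of $Z$, with $\sigma_j=\infty$ if there are fewer than $j$ of them. These times do not accumulate before $\zeta$. By Proposition \ref{weak}$(ii)$, the conclusion of Proposition \ref{small} holds almost surely, for all $j$ with $\sigma_j<\zeta$, with the data $(\hat Z_{\sigma_j},\theta_{C_{\sigma_j}}Y)$ in place of $(y,Y)$. Fix such a realisation.

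Let $z$ be as in the statement and $c_t=\int_0^t\hat z_s\,ds$, which is an increasing path. Suppose that $c=C$ on $[0,\sigma_j]$, where $\sigma_j<T\wedge\zeta$. Let $\sigma'$ be the first time $t$ at which $h(C_{\sigma_j})<s\le h(c_t)$ for some large atom $(s,h,\xi)$. Large atoms are locally finite, so this time is attained when it is finite. The time $\sigma_{j+1}$ is defined in the same way from $C$. Before $\sigma'\wedge\sigma_{j+1}\wedge T\wedge\zeta$, both $c_{\sigma_j+\cdot}-C_{\sigma_j}$ and $C_{\sigma_j+\cdot}-C_{\sigma_j}$ solve (\ref{ode}) with the above data, so they coincide. By continuity, if one of $\sigma'$ and $\sigma_{j+1}$ is smaller than $T\wedge\zeta$, then they are equal. By induction, $c=C$ and therefore $z=Z$ on $[0,T\wedge\zeta)$.

Suppose that $\zeta<T$. Then $C$ is bounded on $[0,\zeta)$, hence so is $Z=x+X(C)$, and $Z$ does not explode. So it is killed, and $z_\zeta=x+X(C_\zeta)=\partial$, which is impossible. Thus $T\le\zeta$.

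By what we have just proved, two copies of $Z$ which are conditionally independent given the noise are equal. So $Z$ is a measurable functional of the noise, and the statement carries over to any realisation of the noise. \qed

\subsection{Proof of Theorem \ref{passage}}
The time coordinate plays no role here, so we drop it and apply Section \ref{fields} with $K_0$ in place of $K$. We use the coupling of Proposition \ref{weak} and write $F=x+X$.

Suppose that $T_x$ is finite. By the construction of $N$, every atom with $s\le h(T_x)$ comes from a jump of $Z$, so it satisfies $s\le h(C_t)$ for large $t$. Hence $X_\ee(C_t)\to X_\ee(T_x)$ for each $\ee$, and $Z_t\to F(T_x)$ by uniform convergence. As $\int_0^\infty Z_t\,dt$ converges, $F(T_x)=0$.

Conversely, let $g\in K_0$ satisfy $F(g)=0$. We show that $C_t\le g$ for all $t<\zeta$. This excludes explosion, and also killing since $X(g)\neq\partial$, so it gives $T_x\le g$.

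Assume that $\sigma_j<\zeta$ and $C_{\sigma_j}\le g$. Until $\sigma_{j+1}\wedge\zeta$, the schemes (\ref{iter}) started from $C_{\sigma_j}$ lie below $C$, so they reach no new large atom. By Proposition \ref{small}, they approximate $C$ at a dense set of times. It is therefore enough to consider one step $o+\gamma_t$ which starts from a point $o\le g$, and to prove that $o+\gamma_t\le g$ as long as no new large atom is reached. In this range of times, the field used by the scheme agrees with $F$.

Let $i\le p$ and $s=g^i-o^i$. If $\gamma^i_t>s$, then Lemma \ref{paths}$(iii)$ gives $S^i_s=F(o+se_i)^i\le F(g)^i=0$. Then $\gamma^i_t\le\rho_i\le s$, a contradiction. So $o^i+\gamma^i_t\le g^i$.

It remains to show that $q_t=\pi(g-o-\gamma_t)$ stays in $Q$. We have $q_0\in Q$ and $\dot q=Bq+f$, where, since $F(g)=0$,
\[f=-\pi F(o)-B\pi(g-o)=G(g)-G(o)+\sum\pi\xi.\]
The sum is over the finitely many large atoms with $h(o)<s\le h(g)$, and $G(g)-G(o)\in Q$. Suppose that $q_t\in Q$ at some time $t$ of our range. None of these atoms has been reached, so each of them satisfies $h(g-o-\gamma_t)>0$. This inequality persists if the component $q_t$ of the vector $g-o-\gamma_t\in K_0$ is replaced by any $q\in Q$ close to $q_t$. For such a $q$, and for $u\in Q^*$ with $u(q)=0$, Lemma \ref{jumps}$(ii)$ gives $u(\xi)\ge0$, whence $u(Bq+f)\ge0$. So near $q_t$ the affine vector field $q\mapsto Bq+f$ lies in the tangent cone of $Q$ at each point of $Q$. By Nagumo's invariance theorem, the path stays in $Q$ for some time after $t$. Since $Q$ is closed, the path stays in $Q$ over the whole range. \qed

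\subsection{Proofs of Theorem \ref{criterion} and Corollary \ref{geom}}
If $a$ is separable, then the field (\ref{field}) is jointly measurable and continuous in probability, and it drives $Z$ by Proposition \ref{weak}. Conversely, let $X$ be any field which drives $Z$.

\smallskip
\emph{Step 1: $X$ is a L\'evy field with exponent $\kappa$.} Fix $\lambda_1,\dots,\lambda_n\in\R^d$, put $\lambda=\sum_j\lambda_j$ and
\[\varphi({\rm c})=\E\prod_{j=1}^ne^{\ii\sca{\lambda_j}{X(c_j)}},\qquad{\rm c}=(c_1,\dots,c_n)\in K^n.\]
This function is continuous. For $v\in V$ we write ${\rm c}+v=(c_1+v,\dots,c_n+v)$, and we denote by $\nabla_v$ the derivative in this direction.

Fix $x\in D$ and $R>0$. Let $\Omega_t$ be the event that $|Z_s-x|\le R$ for all $s\le t$ with $s<\zeta$. On $\Omega_t$ there is no explosion by time $t$, and $|C_t|\le(|\hat x|+R)t$. Take a smooth function $f:\R^d\to[0,1]$ which vanishes for $|z-x|\le R/2$ and equals $1$ for $|z-x|\ge R$, and set $f(\partial)=0$. It\^o's formula for $f(Z)$, stopped when $|Z-x|$ exceeds $R$, gives
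\[\limsup_{t\to0}\,t^{-1}\p_x(\Omega_t^c)\le\int f(x+\xi)\,\nu(x,d\xi)\le\nu(x,\{R/2<|\xi|<\infty\})=:\ee_R.\]

Let $\varrho$ be a smooth function with compact support in the interior of $K^n$. On $\Omega_t$, make the change of variables ${\rm c}\to{\rm c}+C_t$ in $\int\varrho({\rm c})\prod_je^{\ii\sca{\lambda_j}{X(c_j)}}d{\rm c}$. Definition \ref{drive} and Fubini's theorem give, for small $t$,
\[\Big|\int\varphi\varrho-\E_x\Big[e^{\ii\sca{\lambda}{Z_t-x}}\int\varphi({\rm c})\varrho({\rm c}+C_t)\,d{\rm c};\,\Omega_t\Big]\Big|\le\|\varrho\|_1\,\p_x(\Omega_t^c).\]
On $\Omega_t$ we have $\varrho({\rm c}+C_t)=\varrho({\rm c})+\nabla_{C_t}\varrho({\rm c})+O(t^2)$. Moreover,
\[\E_x\,e^{\ii\sca{\lambda}{Z_t-x}}=1+t\kappa(\hat x,\ii\lambda)+o(t),\qquad\E_x\big[e^{\ii\sca{\lambda}{Z_t-x}}C_t;\Omega_t\big]=t\hat x+o(t),\]
by (\ref{kappa}) and by dominated convergence. Dividing by $t$ and letting $t\to0$, we obtain
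\[\Big|\kappa(\hat x,\ii\lambda)\int\varphi\varrho+\int\varphi\,\nabla_{\hat x}\varrho\Big|\le2\|\varrho\|_1\,\ee_R.\]
Let $R\to\infty$. Then $\nabla_v\varphi=\kappa(v,\ii\lambda)\varphi$ in the sense of distributions for $v=\hat x$, hence for every $v\in V$ by linearity. Since $\varphi$ is continuous,
\[\varphi({\rm c}+v)=e^{\kappa(v,\ii\lambda)}\varphi({\rm c}),\qquad{\rm c}\in K^n,\ v\in K.\]
This is the last assertion of the theorem. As $t\kappa(c,\ii\lambda/\sqrt t)\to-\frac12\sca{\lambda}{a(c)\lambda}$ when $t\to0$, it implies that $\p(X(tc)=\partial)\to0$ and that
\begin{equation}\label{gauss}
t^{-1/2}\big(X(t\tilde c)-X(tc)\big)\longrightarrow\mathcal N(0,a(\tilde c-c))\quad\mbox{in law},\qquad0\le c\le\tilde c.
\end{equation}

\smallskip
\emph{Step 2: an invariant kernel.} Consider symmetric kernels $\Theta(c,\tilde c)$, with values in the positive semidefinite $d\times d$ matrices, such that
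\begin{itemize}
\item[(a)] for each $y\in\R^d$, the kernel $y^\top\Theta y$ is conditionally negative definite;
\item[(b)] $\Theta(c,\tilde c)=a(\tilde c-c)$ whenever $c\le\tilde c$;
\item[(c)] ${\rm tr}\,\Theta(c,\tilde c)\le A_1|c-\tilde c|$.
\end{itemize}
We claim that, for a suitable constant $A_1$, such a kernel exists on every finite set $\mathcal S\subset V$. There is a constant $A_0$ such that $c+A_0|c-\tilde c|{\bf e}$ dominates both $c$ and $\tilde c$, for all $c,\tilde c\in V$. Add these points to $\mathcal S$, for $c,\tilde c\in\mathcal S$, and call the result $\mathcal S'$. After a translation we may assume that $\mathcal S'\subset K$. By (\ref{gauss}), the vector $(t^{-1/2}X(tc),\,c\in\mathcal S')$ converges in law along some sequence $t\to0$. The coordinates of the limit $\Xi$ are Gaussian, hence square integrable. The kernel
\[\Theta(c,\tilde c)=\E\big[(\Xi_c-\Xi_{\tilde c})(\Xi_c-\Xi_{\tilde c})^\top\big]\]
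satisfies (a), and it satisfies (b) by (\ref{gauss}). On $\mathcal S$, condition (c) follows from (b) and the triangle inequality through the added points, with $A_1$ independent of $\mathcal S$.

By Tychonoff's theorem, the kernels on $V$ which satisfy (a)--(c) form a nonempty convex set, compact for pointwise convergence. Translations act on this set as commuting continuous affine maps. By the Markov--Kakutani theorem, the translation invariant kernels form a nonempty compact convex subset. This subset is preserved by the maps $\Theta\mapsto\alpha^{-1}\Theta(\alpha\,\cdot,\alpha\,\cdot)$, $\alpha>0$, and we apply the theorem once more. We obtain a kernel of the form $\Theta_0(\tilde c-c)$, where $\Theta_0$ is even, is homogeneous of degree one, and equals $a$ on $K$.

\smallskip
\emph{Step 3: $a$ is separable.} By (a), (c) and the theorems of Schoenberg and Bochner, $\exp(-y^\top\Theta_0y)$ is a characteristic function. By homogeneity, the corresponding law is symmetric and $1$-stable. So there is a unique finite symmetric measure $\omega_y$ on the unit sphere of the dual of $V$ such that
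\[y^\top\Theta_0(c)y=\int|h(c)|\,\omega_y(dh),\qquad c\in V,\]
see \cite[Theorem 2.4.3]{st}. Uniqueness extends to signed symmetric measures, so $\omega_y$ is a quadratic function of $y$. Hence $\omega_y(dh)=y^\top\Sigma(h)y\,\omega(dh)$, where $\omega$ is a finite measure and the matrices $\Sigma(h)$ are positive semidefinite with trace one. Thus
\[a(c)=\int|h(c)|\,\Sigma(h)\,\omega(dh),\qquad c\in K.\]
Since ${\rm tr}\,a$ is additive, $\omega$-almost every $h$ satisfies $|h(c)|+|h(\tilde c)|=|h(c+\tilde c)|$ for all $c,\tilde c$ in a countable dense subset of $K$. For such an $h$, either $h$ or $-h$ belongs to $K^*$. Diagonalising $\Sigma(h)$, we see that $a$ is the integral, with respect to a finite measure, of maps $c\mapsto\ell(c)vv^\top$ with $\ell\in H$ and $|v|=1$. These maps form a compact subset of a finite dimensional space. By Carath\'eodory's theorem, $a$ is a finite nonnegative combination of them, which is (\ref{sep}). This completes the proof of Theorem \ref{criterion}.

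\smallskip
We turn to Corollary \ref{geom}. A map $a$ of the stated form is separable. Conversely, assume (\ref{sep}). By Lemma \ref{fv}, $\pi v_k=0$. If $v_k^i\ne0$, then Lemma \ref{boundary} with $u(c)=c^i$ shows that $\ell_k$ vanishes on $\{c\in K:c^i=0\}$, so $\ell_k$ is a multiple of the $i$-th coordinate. This can happen for only one $i$. So $v_k$ is a multiple of $e_i$, and $a$ has the stated form.

In the matrix case, $K=\R_+(1,0)\oplus Q$, where $Q$ is the cone of positive semidefinite matrices. For $n\ge2$ no extreme ray of $Q$ is isolated, so no half line is a direct summand of $Q$. Thus $p=1$ and $e_1=(1,0)$. As $a$ has no component along the time axis, $\sigma_1=0$. \qed

\end{document}
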